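\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title[A short proof of discontinuity near fiber bunching]{A short proof of discontinuity of Lyapunov exponents near fiber bunched cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butler proved that certain diagonal $SL(2,\R)$-cocycles over a Bernoulli shift, which can be taken arbitrarily close to being fiber bunched, are H\"older limits of locally constant cocycles with any prescribed smaller positive Lyapunov exponent. We give a short proof of this theorem in its full range of parameters. The perturbation is given by one formula, and its first return map to a cylinder is computed exactly outside a set of small measure. No continuity theorem for Lyapunov exponents is used.
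\end{abstract}
\maketitle

\section{Introduction}

Whether the Lyapunov exponents of an $SL(2,\R)$-cocycle over a shift survive a small perturbation depends on the norm in which the perturbation is small. In the uniform norm, Bochi \cite{Boc} showed that a positive exponent can be destroyed unless the cocycle is uniformly hyperbolic. In a H\"older norm, Backes, Brown and Butler \cite{BBB} showed that the exponents are continuous at every \emph{fiber bunched} cocycle. Some such hypothesis is needed: Bocker-Neto and Viana \cite{BV} found diagonal cocycles, far from fiber bunched, which have a positive exponent and are H\"older limits of cocycles with zero exponents.

Answering a question of Viana \cite[Ch.~9]{V}, Butler \cite{Bu} proved that the same family contains discontinuity points arbitrarily close to the fiber bunching threshold. Mamani and Saraiva \cite{MS} have since enlarged the range in which zero exponents can be reached, by a construction which stays away from the threshold, and Saraiva \cite{S} has treated a related example in a weaker topology. The only proof we know of Butler's theorem in its full range is the original one, which rests on an intricate inductive construction. Our purpose is to give a short and elementary proof.

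Let $f$ be the left shift on $\Sigma=\{0,1\}^{\Z}$, with the metric $d(x,y)=2^{-\min\{|i|\,:\,x_i\neq y_i\}}$. For $\alpha>0$, the topology on the space $C^{\alpha}(\Sigma,SL(2,\R))$ of $\alpha$-H\"older cocycles comes from the norm
\[
\|A\|_{\alpha}=\sup_{x}\|A(x)\|+\sup_{x\neq y}\frac{\|A(x)-A(y)\|}{d(x,y)^{\alpha}},
\]
where matrices carry the Euclidean operator norm. Writing $A^{k}(x)=A(f^{k-1}x)\cdots A(x)$, the upper Lyapunov exponent for an invariant probability measure $\mu$ is
\[
\la_{+}(A,\mu)=\inf_{k\geq1}\frac1k\int\log\|A^{k}\|\,d\mu=\lim_{k\to\infty}\frac1k\int\log\|A^{k}\|\,d\mu .
\]
Let $\mu_p$ be the Bernoulli measure giving weight $p$ to the symbol $1$. For $\sigma>1$ put
\[
D(s)=\begin{bmatrix}\sigma^{s}&0\\0&\sigma^{-s}\end{bmatrix},\qquad A_{\sigma}(x)=D(2x_0-1).
\]
When $p>1/2$, the law of large numbers gives $\la_+(A_\sigma,\mu_p)=(2p-1)\log\sigma$. Here is the theorem that we prove.

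\begin{thm}[Butler \cite{Bu}]\label{main}
Let $p\in(1/2,1)$ and suppose that $\sigma^{4p-2}\geq2^{\alpha}$. Given an open neighborhood $\mathcal U$ of $A_\sigma$ in $C^{\alpha}(\Sigma,SL(2,\R))$ and a number $\kappa\in(0,(2p-1)\log\sigma]$, one can find a locally constant $L\in\mathcal U$ with $\la_+(L,\mu_p)=\kappa$. Consequently $\la_+(\cdot,\mu_p)$ is discontinuous at $A_\sigma$.
\end{thm}

For $A_\sigma$, fiber bunching is the inequality $\sigma^2<2^\alpha$. The hypothesis of the theorem approaches this threshold as $p\to1$. By comparison, the constructions of \cite{BV} and \cite{MS} require $\sigma^2>2^{4\alpha}$ and $\sigma^2\geq2^{3\alpha}$ respectively.

As in these works, we lower the exponent by exchanging the two coordinate axes, an idea which goes back to Ma\~n\'e, Knill and Bochi. The outline of the exchange is Butler's. One applies a lower triangular shear at each visit to a cylinder $W$, and an upper triangular shear shortly after each visit to a much smaller cylinder $Z\subset W$. Later shears must then complete the exchange and undo the effect of the many visits to $W\setminus Z$. The hypothesis on $\sigma^{4p-2}$ is what makes these corrections H\"older small.

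The difficulty in \cite{Bu} is that a new visit to $W$ may occur before the previous one has been corrected. It is met there by classifying clusters of returns to $W$ and correcting them by induction, on disjoint cylinders. Our observation is that these visits do not interfere with one another. After conjugation by the diagonal cocycle the shears in question are still lower triangular, so they commute. Each of them can therefore be undone separately, \emph{after the same fixed delay}, however many visits to $W\setminus Z$ occur in the meantime. The induction is replaced by a sum whose terms cancel in pairs.

The proof also needs less from the literature. A two-line second moment bound replaces the exponential law for return times quoted in \cite{Bu}. To attain the exact value $\kappa$ we use the maximum principle in place of the continuity theorem of \cite{BBB}. The remaining tools are the ergodic theorems, Kac's formula and Hoeffding's inequality. Like the original, our argument does not produce exponents equal to zero.

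\section{Parameters and Definitions}\label{definitions}

As in \cite{Bu}, we may assume that $\sigma^{4p-2}>2^\alpha$. Indeed, $\mathcal U$ is also a neighborhood of $A_{\sigma'}$ for some $\sigma'>\sigma$, and passing to $\sigma'$ only enlarges the range of $\kappa$. Write $A=A_\sigma$ and $\mu=\mu_p$. Fix $\beta\in(0,2p-1)$ with $\sigma^{2\beta}>2^\alpha$ and put $\rho=\sigma^{-2\beta}$, so that
\begin{equation}\label{rho}
2^\alpha\sigma^{-2}<2^\alpha\rho<1 .
\end{equation}
Everything else depends on one integer $n\geq2$, which will tend to infinity. Set
\[
N=n^2,\qquad M=n^3,\qquad \delta=\rho^{n},
\]
\[
W=\{x: x_0=1,\ x_1=\dots=x_n=0\},\qquad Z=\{x: x_0=1,\ x_1=\dots=x_N=0\}.
\]

Let $S_j(x)=\sum_{i=0}^{j-1}(2x_i-1)$, so that $A^j(x)=D(S_j(x))$. Hoeffding's inequality \cite{Ho} says that a sum of $M$ independent random variables with values in $[-1,1]$ falls below its mean by $sM$ or more with probability at most $e^{-s^2M/2}$, for $s>0$. Thus the set
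\[
E=\{x:\sigma^{-2S_M(x)}>\rho^M\}=\{x:S_M(x)<\beta M\}
\]
satisfies
\begin{equation}\label{hoeffding}
\mu(E)\leq e^{-(2p-1-\beta)^2n^3/2}.
\end{equation}

Let $\tau$ be the first return time to $Z$ and $F=f^{\tau}$ the first return map; we ignore the null set of points which do not return infinitely often. The map $F$ preserves the ergodic measure $\mu_Z=\mu(Z)^{-1}\mu|_Z$. Kac's formula states that
\begin{equation}\label{kac}
\int_Z\sum_{j=0}^{\tau-1}\varphi\circ f^j\,d\mu_Z=\mu(Z)^{-1}\int\varphi\,d\mu
\end{equation}
for measurable $\varphi\geq0$. In particular $\tau$ has mean $\mu(Z)^{-1}$.

We need two more facts about returns. Both hold because distinct occurrences of the word $10^N$ cannot overlap. First, the successive return words $x_0\dots x_{\tau(x)-1}$ of the points $x,Fx,F^2x,\dots$ are independent and identically distributed under $\mu_Z$. To see this, let $w_1,\dots,w_m$ be words which begin with $10^N$ and contain no other occurrence of it. They are the first $m$ return words exactly when $x_0x_1\dots$ begins with $w_1\cdots w_m10^N$. The $\mu_Z$-measure of this event is the product of the Bernoulli weights of the $w_i$.

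Second, in the norm of $L^2(\mu_Z)$ we have
\begin{equation}\label{moment}
\|\tau\|_{2}\leq\sqrt2\,\mu(Z)^{-1}.
\end{equation}
Indeed, $q_k=\mu_Z(\tau>k)$ is the probability that the $k$ independent symbols $x_{N+1}\dots x_{N+k}$ contain no occurrence of $10^N$. Hence $q_{j+k}\leq q_jq_k$, and
\[
\int_Z\frac{\tau(\tau+1)}2\,d\mu_Z=\sum_{j,k\geq0}q_{j+k}\leq\Big(\sum_{k\geq0}q_k\Big)^2=\mu(Z)^{-2}.
\]

Finally we define the matrices
\[
R_1(u)=\begin{bmatrix}1&u\\0&1\end{bmatrix},\qquad R_2(u)=\begin{bmatrix}1&0\\u&1\end{bmatrix},
\]
\[
J=R_2(\delta)R_1(-\delta^{-1})R_2(\delta)=\begin{bmatrix}0&-\delta^{-1}\\ \delta&0\end{bmatrix}.
\]
They satisfy $R_2(u)R_2(v)=R_2(u+v)$ and $JD(s)J=-D(-s)$, as well as
\begin{equation}\label{conj}
D(-s)R_1(u)D(s)=R_1(\sigma^{-2s}u),\qquad D(-s)R_2(u)D(s)=R_2(\sigma^{2s}u).
\end{equation}

\section{Construction}\label{construction}

Define three locally constant functions $a,b,c:\Sigma\to\R$ by
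\begin{align*}
a(x)&=\delta\,\one_W(x),\\
b(f^Nx)&=-\delta^{-1}\sigma^{4-2N}\,\one_Z(x),\\
c(f^Mx)&=\delta\,\big(\one_Z(x)-\one_{W\setminus Z}(x)\big)\min\{\sigma^{-2S_M(x)},\rho^M\}.
\end{align*}
Our perturbations of $A$ are the locally constant cocycles
\begin{equation}\label{defL}
L_t(x)=A(x)\,R_1\big(tb(x)\big)\,R_2\big(ta(x)+tc(x)\big).
\end{equation}
Thus $L_0=A$, and we write $L=L_1$. After a visit to $W\setminus Z$, the term $c$ is meant to cancel the term $a$. After a visit to $Z$, the terms $a,b,c$ are meant to supply the three factors of $J$.

We prove three statements in this section. The first is that
\begin{equation}\label{close}
\sup_{t\in[0,1]}\|L_t-A\|_\alpha\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}
The other two are that, for a set $G\subset Z$ defined below,
\begin{gather}
L^{\tau(x)}(x)=A^{\tau(x)}(x)\,J\quad\text{for all }x\in G,\label{return}\\
\mu_Z(Z\setminus G)\longrightarrow0\quad\text{as }n\to\infty.\label{large}
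\end{gather}

We start with \eqref{close}. If a function $\varphi$ depends only on the coordinates $x_i$ with $|i|\leq r$, then $\varphi(x)\neq\varphi(y)$ forces $d(x,y)\geq2^{-r}$, so $\|\varphi\|_\alpha\leq3\cdot2^{\alpha r}\sup|\varphi|$. This applies to $a,b,c$ with $r=n,N,M$ respectively, and gives
\[
\|a\|_\alpha\leq3(2^\alpha\rho)^n,\qquad
\|b\|_\alpha\leq3\sigma^4\rho^{-n}(2^\alpha\sigma^{-2})^{n^2},\qquad
\|c\|_\alpha\leq3(2^\alpha\rho)^{n^3}.
\]
All three bounds tend to $0$ by \eqref{rho}. Since the H\"older norm is submultiplicative, \eqref{close} follows.

Now let $G$ be the set of $x\in Z$ such that
\begin{enumerate}
\item[(i)] $f^jx\notin W$ for $-M\leq j<0$;
\item[(ii)] $f^jx\notin W$ for $\tau(x)-M\leq j<\tau(x)$;
\item[(iii)] $f^jx\notin E$ for $0\leq j<\tau(x)$.
\end{enumerate}
To prove \eqref{return}, fix $x\in G$ and abbreviate $\tau=\tau(x)$ and $S_j=S_j(x)$. Since $x\in W$, condition (ii) forces $\tau>M$. Put
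\[
a_j=\sigma^{2S_j}a(f^jx),\qquad b_j=\sigma^{-2S_j}b(f^jx),\qquad c_j=\sigma^{2S_j}c(f^jx),
\]
and $Q_j=R_1(b_j)R_2(a_j+c_j)$. By \eqref{conj} we have $L(f^jx)=D(S_{j+1})Q_jD(-S_j)$, and therefore
\[
L^\tau(x)=A^\tau(x)\,Q_{\tau-1}\cdots Q_1Q_0 .
\]

By (i) and the definition of $\tau$, the only visit to $Z$ at a time in $[-N,\tau)$ is the one at time $0$. So among $b_0,\dots,b_{\tau-1}$ only $b_N$ is nonzero, and $b_N=-\delta^{-1}$ because $S_N=2-N$. Next, $a_0=\delta$, while $a_1=\dots=a_N=0$ because $x_1=\dots=x_N=0$. Lastly, $c_j=0$ for $0\leq j<M$ by (i). Collecting the lower triangular factors after time $N$, we obtain
\[
Q_{\tau-1}\cdots Q_0=R_2(s)\,R_1(-\delta^{-1})\,R_2(\delta),\qquad s=\sum_{0<j<\tau}a_j+\sum_{M\leq j<\tau}c_j .
\]
It remains to see that $s=\delta$. By (iii), the minimum in the definition of $c(f^{j+M}x)$ equals $\sigma^{-2S_M(f^jx)}$ for $0\leq j<\tau$. As $S_{j+M}=S_j+S_M(f^jx)$, this gives
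\[
c_M=\delta,\qquad c_{j+M}=-a_j\quad(0<j<\tau).
\]
By (ii) we have $a_j=0$ for $\tau-M\leq j<\tau$. Hence
\[
s=c_M+\sum_{0<j<\tau-M}(a_j+c_{j+M})=\delta,
\]
which proves \eqref{return}.

We turn to \eqref{large}. The event $f^jx\in W$ is disjoint from $Z$ when $-n\leq j<0$, and independent of $Z$ when $j<-n$. So (i) fails with $\mu_Z$-probability at most $M\mu(W)$. The same bound holds for (ii), which is condition (i) for the point $Fx$. By \eqref{kac} with $\varphi=\one_E$, condition (iii) fails with probability at most $\mu(E)/\mu(Z)$. Using \eqref{hoeffding}, we find
\[
\mu_Z(Z\setminus G)\leq2n^3p(1-p)^n+\frac{e^{-(2p-1-\beta)^2n^3/2}}{p(1-p)^{n^2}},
\]
and the right side tends to $0$.

\section{Analysis of the Lyapunov exponents}\label{analysis}

We first show that
\begin{equation}\label{small}
\la_+(L,\mu)\longrightarrow0\quad\text{as }n\to\infty,
\end{equation}
and then find $t\in[0,1]$ with $\la_+(L_t,\mu)=\kappa$. By \eqref{close} we may assume that $\|L(x)\|\leq\sigma^2$ for all $x$.

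Let $\tau_m=\sum_{i=0}^{m-1}\tau\circ F^i$ be the time of the $m$th return to $Z$. Since $\tau_m/m\to\mu(Z)^{-1}$ almost everywhere, the subadditive ergodic theorem, applied to $f$ and to $F$, gives the standard inducing formula (see \cite{V})
\begin{equation}\label{induce}
\la_+(L,\mu)=\mu(Z)\,\inf_{m\geq1}\frac1m\int_Z\log\|L^{\tau_m}\|\,d\mu_Z .
\end{equation}

Fix an even $m$ and let $G_m=\bigcap_{i=0}^{m-1}F^{-i}(G)$. Put $X(x)=S_{\tau(x)}(x)$ and $X_i=X\circ F^{i-1}$. On $G_m$, formula \eqref{return} and the identity $JD(s)J=-D(-s)$ give
\[
L^{\tau_m}=D(X_m)J\cdots D(X_1)J=\pm D(Y),\qquad Y=\sum_{i=1}^m(-1)^iX_i .
\]
(Alternating sums of this kind also appear in \cite{MS} and, with $m=2$, in \cite{Bu}.) Each $X_i$ is a function of the $i$th return word, so by Section \ref{definitions} the $X_i$ are independent and identically distributed on $(Z,\mu_Z)$. As $m$ is even and $|X|\leq\tau$, the function $Y$ has mean zero and
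\[
\|Y\|_2^2=m\operatorname{Var}(X)\leq m\|\tau\|_2^2 .
\]
On $Z\setminus G_m$, which has measure at most $m\,\mu_Z(Z\setminus G)$, we use the trivial bound $\log\|L^{\tau_m}\|\leq2\tau_m\log\sigma$. Since $\|\tau_m\|_2\leq m\|\tau\|_2$, the Cauchy--Schwarz inequality yields
\[
\int_Z\log\|L^{\tau_m}\|\,d\mu_Z\leq(\log\sigma)\,\|\tau\|_2\Big(\sqrt m+2m\sqrt{m\,\mu_Z(Z\setminus G)}\Big).
\]
Combining this with \eqref{induce} and \eqref{moment}, we get
\[
0\leq\la_+(L,\mu)\leq\sqrt2\,(\log\sigma)\Big(\frac1{\sqrt m}+2\sqrt{m\,\mu_Z(Z\setminus G)}\Big).
\]
Let $n\to\infty$, using \eqref{large}, and then let $m\to\infty$. This proves \eqref{small}, and with \eqref{close} it already shows that $A$ is a discontinuity point.

Now fix $n$ so large that $\la_+(L_1,\mu)<\kappa$ and $L_t\in\mathcal U$ for all $t\in[0,1]$. For complex $t$, formula \eqref{defL} defines an $SL(2,\CC)$-cocycle which is polynomial in $t$. The function $u(t)=\la_+(L_t,\mu)\geq0$ is subharmonic on $\CC$, by the familiar argument of \cite{He,CS}: it is the decreasing limit of the continuous subharmonic functions $2^{-k}\int\log\|L_t^{2^k}\|\,d\mu$. In particular $u$ is upper semicontinuous. Since $u(0)\geq\kappa>u(1)$, there is a largest $t_0\in[0,1]$ with $u(t_0)\geq\kappa$, and $t_0<1$.

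We claim that $u(t_0)\leq\kappa$. This is an instance of the classical fact that a segment is not thin at its endpoints \cite[\S3.8]{R}, and we include the proof. The subharmonic function
\[
v(z)=u\big(t_0+(1-t_0)z^2\big)-\kappa
\]
is even, and it is negative on $[-1,1]\setminus\{0\}$. Let $K>0$ be an upper bound for $v$ on the closed unit disc. The harmonic function $h(z)=\operatorname{Re}(z^2)+2\operatorname{Im}z$ is nonnegative on $[-1,1]$. On the upper unit semicircle it equals $1+2y(1-y)\geq1$, where $y=\operatorname{Im}z$. So for every $\e>0$ the inequality
\[
v(z)+\e\log|z|\leq Kh(z)
\]
holds on the boundary of the upper half of the unit disc, and by the maximum principle it holds inside as well. Letting $\e\to0$ and using that $v$ is even, we obtain $v(z)\leq3K|z|$ for $0<|z|\leq1$. The sub-mean value inequality on small circles about $0$ now gives $v(0)\leq0$, as claimed.

Thus $L_{t_0}$ is a locally constant cocycle in $\mathcal U$ with $\la_+(L_{t_0},\mu)=\kappa$, and Theorem \ref{main} is proved. \qed

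\end{document}
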